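# Classifying information spatial densities

Claude

*Autonomous unpublished manuscript*

**Abstract**

All the ways of distributing the information in a neural response over an environment are determined, subject to four requirements: completeness, positivity, additivity over successive responses, and independence of coordinates. Neither a functional form nor continuity is assumed. In an arena of two or more dimensions, and on a ring, the only solution is the density of Bezzi *et al.* (2002). On a track there is one solution for each log-concave probability law, up to shift and scale, and a corresponding classification holds for mazes. Some of these solutions are local, a property that had been regarded as incompatible with independence of coordinates. Exactly one assigns a flat map to the Gaussian channel.

## 1 Introduction

The discharge of a hippocampal place cell depends on where the animal is (O'Keefe and Dostrovsky, 1971), and the strength of this dependence is commonly measured by the mutual information between position and response (Skaggs *et al.*, 1993). A single number, however, does not tell which parts of the environment the cell is informative about. Bezzi *et al.* (2002) addressed this question by computing the information about whether the animal occupies a given bin. As the bin shrinks, they obtained a spatial density whose integral is the full information. Applied to hippocampal and septal cells recorded in a radial maze, it showed that a neuron can be informative where it hardly fires.

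Any conclusion drawn from such a map depends on how the map is defined. Consider a cell whose probability of firing rises steadily along a track. The density just mentioned vanishes at the point where this probability crosses its mean, although the cell may discriminate neighbouring positions very well there. To decide whether this zero is a property of the cell or of the definition, one needs to know all the admissible definitions.

Here we find them. The answer depends on the shape of the environment, as summarized in Table 1.

| Environment | Admissible information densities |
|---|---|
| arena of dimension $\ge 2$, or ring | exactly one, that of Bezzi *et al.* |
| track | one for each positive concave function on $(0,1)$, up to a factor |
| maze with $n$ corridors | one for each normalized family of $n$ positive concave functions |

*Table 1: The classification proved in Theorems 1 and 2.*

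Section 2 reviews earlier measures, states the requirements and derives the classification. Section 3 examines the new maps that appear on a track and evaluates them for model cells. Section 4 discusses the scope of the results.

## 2 Stimulus-specific information maps

Let $X$ be the position in an environment $M$, with occupancy density $\rho$, and let $R$ be a response with finitely many values. We call the joint law of $(X,R)$ an *experiment*. Its density is $p_r(x)=\rho(x)P(r|x)=P(r)\rho_r(x)$, where $\rho_r$ is the posterior density given $R=r$. Logarithms are natural, and we write $\rho[A]=\int_A\rho$, $\eta(s)=-s\ln s$ and $H(s)=\eta(s)+\eta(1-s)$. The mutual information is

$$I(X;R)=\sum_r P(r)\int \rho_r\ln\frac{\rho_r}{\rho}\,dx. \tag{1}$$

Infinitely many functions of position average to (1) (DeWeese and Meister, 1999; Butts, 2003). One of them is the specific surprise, the Kullback–Leibler divergence

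$$I_1(x)=D\big(P(\cdot|x)\,\|\,P\big)=\sum_r P(r|x)\ln\frac{P(r|x)}{P(r)}. \tag{2}$$

Bezzi *et al.* (2002) started instead from the local information $I^\ell(A)$, the mutual information between $R$ and the indicator of the event $X\in A$. For a bin of size $\Delta$ around $x$ they found

$$\lim_{\Delta\to0}\frac{I^\ell}{\Delta}=\sum_rP(r)\Big\{\rho_r(x)\ln\frac{\rho_r(x)}{\rho(x)}+\rho(x)-\rho_r(x)\Big\}, \tag{3}$$

and identified this density with $\rho I_1$ for short time windows. Since $\sum_rP(r)\rho_r=\rho$, the identification in fact holds for any window.

Blachman (1968) and Kostal and D'Onofrio (2018) singled out the form (2) by positivity or by invariance under changes of coordinates. Such characterizations concern candidates of a prescribed form, built from the conditional and marginal distributions of one variable. They do not cover maps whose value at $x$ depends on the whole tuning curve. Laquitaine *et al.* (2025) constructed a map of the latter kind, which satisfies axioms of completeness, positivity, additivity and locality. They left uniqueness open, and stated that locality and coordinate invariance cannot hold together.

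We allow arbitrary dependence on the experiment, and consider three kinds of environment.

- An *arena* is a connected smooth manifold without boundary, of dimension at least two, such as the interior of a box.
- A *ring* is a circle, as in the coding of head direction.
- A *maze* is a disjoint union of $n$ open intervals, its corridors, each with a chosen direction. Junctions and end points are left out. A *track* is a maze with $n=1$.

A *deformation* of $M$ is a diffeomorphism obtained by flowing along a smooth, possibly time-dependent, vector field of compact support. An experiment is *regular* if all the $p_r$ are smooth and strictly positive.

A *rule* assigns to each regular experiment a finite Borel measure $\mu_R$ on $M$, independently of the names given to the responses. The number $\mu_R(A)$ is the information attributed to the region $A$. Every rule is required to have the following properties.

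**(i) Completeness.** $\mu_R(M)=I(X;R)$.

**(ii) Positivity.** $\mu_R(A)\ge0$ for every $A$.

**(iii) Additivity.** For a pair of responses $(R,R')$,

$$\mu_{R,R'}=\mu_R+\sum_rP(r)\,\mu_{R'|r}, \tag{4}$$

where $\mu_{R'|r}$ is the measure that the same rule assigns to $(X,R')$ conditioned on $R=r$.

**(iv) Invariance.** For every deformation $\varphi$, the experiment $(\varphi(X),R)$ attributes to $\varphi(A)$ the same information as $(X,R)$ attributes to $A$.

Equation (4) is Shannon's chain rule, imposed region by region. It concerns successive responses, whereas the additivity that fails for $I_1$ in DeWeese and Meister (1999) concerns successive stimuli. It implies the additivity axiom of Laquitaine *et al.*, in which the form of the conditional term is left free.

### 2.1 Existence of a density

We first derive four consequences of (i)–(iv) that hold in every environment. Below, $\|\cdot\|$ is the total variation norm. By (i) and (ii), $\|\mu_R\|=I(X;R)$.

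*Continuity.* Take two regular experiments $p,p'$ with the same $k$ responses and with $\frac12\sum_r\int|p_r-p'_r|<\epsilon<1$. There are smooth functions $c_r$ with $0<c_r<\min(p_r,p'_r)$ and total mass $1-\epsilon$. Following the device of Alicki and Fannes (2004), we add to the first experiment a binary response $Z$, such that $(X,R,Z)$ has density $c_r$ when $Z=0$ and $p_r-c_r$ when $Z=1$. Applying (4) to $(R,Z)$ in both orders gives

$$\mu_R-(1-\epsilon)\mu_{R|Z=0}=\mu_Z+\epsilon\,\mu_{R|Z=1}-\sum_rP(r)\,\mu_{Z|r}. \tag{5}$$

The three terms on the right have norms at most $H(\epsilon)$, $\epsilon\ln k$ and $H(\epsilon)$. The same construction for $p'$ yields the same measure $\mu_{R|Z=0}$. Hence

$$\|\mu_R-\mu'_R\|\le 4H(\epsilon)+2\epsilon\ln k. \tag{6}$$

Regular experiments are dense in $L^1$, so the rule has a unique continuous extension to all experiments in which $X$ has a density. The mutual information is continuous in $L^1$ for fixed $k$, and properties (i)–(iv) pass to the limit. In (4), a term whose weight $P(r)$ tends to zero also tends to zero in norm.

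We use this extension from now on. If a rule is given from the outset on all experiments, the same proof of (6) applies without the smoothness and strict inequalities. Such a rule therefore coincides with the extension of its regular part.

*Absolute continuity.* Suppose that $\rho$ vanishes on an open set $U$. Deformations supported in $U$ leave the experiment unchanged. They can carry a small ball in $U$ onto arbitrarily many disjoint sets, which by (iv) all have the same measure. Since $\mu_R$ is finite, the ball has measure zero, and so $\mu_R(U)=0$.

Now let $K$ be compact with $\rho[K]=0$. Conditioning $X$ to lie outside a shrinking neighbourhood of $K$ produces experiments that converge to the original one and attribute nothing to $K$. By (6), $\mu_R(K)=0$. By inner regularity the same holds for every Borel set of probability zero. Therefore

$$d\mu_R=\rho(x)\,\mathcal I(x)\,dx$$

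for some function $\mathcal I\ge0$, which we call the *map*. The existence of an information density is thus a consequence of the requirements.

*Reduction to binary questions.* Let $B$ be the indicator of $X\in A$, regarded as a response, and put $h_A(\rho)=\mu_B(A)$. Applying (4) to $(R,B)$ in both orders gives

$$\mu_R+\sum_rP(r)\mu_{B|r}=\mu_B+\rho[A]\,\mu_{R|B=1}+(1-\rho[A])\,\mu_{R|B=0}.$$

By absolute continuity, $\mu_{R|B=1}$ is concentrated on $A$ and $\mu_{R|B=0}$ on its complement. Evaluating on $A$, we obtain

$$\mu_R(A)=\rho[A]\,I(X;R\,|\,X\in A)+h_A(\rho)-\sum_rP(r)\,h_A(\rho_r). \tag{7}$$

Let $\sigma_R$ be the measure with density $\rho I_1=\sum_rP(r)\rho_r\ln\rho_r-\rho\ln\rho$. It is complete, positive and invariant, and (4) holds for it because the terms telescope. For this rule $h_A(\rho)=\eta(\rho[A])$. For a general rule we set $u_A(\rho)=h_A(\rho)-\eta(\rho[A])$, and subtract the two versions of (7):

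$$\mu_R(A)=\sigma_R(A)+u_A(\rho)-\sum_rP(r)\,u_A(\rho_r). \tag{8}$$

The function $u_A$ is continuous in $\rho$, by (6). It vanishes when $\rho[A]$ is $0$ or $1$, because $B$ then carries no information.

It is also finitely additive in $A$. To see this, let $R$ name the cell of a finite partition in which $X$ lies. Each posterior gives mass $0$ or $1$ to any union $A$ of cells. Equation (8) then reads $u_A(\rho)=\mu_R(A)-\sigma_R(A)$, which is additive in $A$.

*Dependence on masses only.* Let $U_1,\dots,U_l$ be disjoint connected open sets that cover $M$ up to a null set, and let $A$ be a union of some of them, again up to a null set. We claim that $u_A(\rho)$ is a continuous function of the masses $\rho[U_1],\dots,\rho[U_l]$ alone.

The argument is that of Moser (1965). Let $\rho$ and $\rho'$ have the same masses. On each $U_j$, approximate them in $L^1$ by $b+f$ and $b+f'$. Here $b$ is smooth and strictly positive with small integral, while $f$ and $f'$ are smooth, non-negative and compactly supported in $U_j$, with equal integrals.

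Since $U_j$ is connected, $f-f'=\operatorname{div}V$ for a smooth field $V$ compactly supported in $U_j$. The density $g_t=b+(1-t)f+tf'$ obeys the continuity equation with velocity $V/g_t$. The corresponding deformation therefore carries $b+f$ to $b+f'$.

Doing this in every $U_j$, we bring $\rho$ arbitrarily close to $\rho'$ by deformations that preserve $A$. Invariance and continuity give $u_A(\rho)=u_A(\rho')$. Continuity in the masses follows by fixing the shape of the density within each $U_j$.

### 2.2 Arenas and rings

Let $A$ be a closed rectangular box in a coordinate chart of an arena, or a closed proper arc of a ring. Both its interior and its complement are connected. In an arena, this is because a path that meets the box can be diverted around it. Consequently $u_A$ is a continuous function of the single number $\rho[A]$.

Cut $A$ into two boxes $A_1$ and $A_2$, to which the same remark applies. Their masses $a$ and $b$ can be chosen freely, and additivity in the region gives

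$$u_{A_1}(a)+u_{A_2}(b)=u_A(a+b),\qquad a,b\ge0,\quad a+b\le1. \tag{9}$$

Setting $b=0$ and then $a=0$ shows that the three functions coincide. Equation (9) is then Cauchy's equation, whose continuous solutions are linear. Since $u_A(1)=0$, we have $u_A\equiv0$.

By (8), the measures $\mu_R$ and $\sigma_R$ agree on all boxes, and hence everywhere. We have proved the following.

> **Theorem 1.** In an arena or on a ring there is exactly one rule satisfying (i)–(iv). Its density is $\rho(x)I_1(x)$, the limit (3) of the local information.

### 2.3 Tracks and mazes

On a track, the complement of an interior interval has two pieces. A rule may then depend on how the probability is shared between them. We now determine all the ways in which it can do so.

Let $m=(m_1,\dots,m_n)$ be the probability vector of the masses of the corridors. For $x$ in corridor $j$, let $A_x$ be the part of that corridor before $x$. Put $F(x)=\rho[A_x]$ and $z(x)=(F(x),m)$. The same quantities computed from $\rho_r$ are written $F_r$ and $z_r$. We also need the convex sets

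$$\mathcal D_j=\{(s,m):\ 0<s<m_j\},$$

where $m$ ranges over all probability vectors.

By Section 2.1,

$$u_{A_x}(\rho)=v_j(F(x),m),$$

where $v_j$ is continuous on $\{0\le s\le m_j\}$ and $v_j(0,m)=0$. The function $v_j$ does not depend on $x$, since a deformation can move $x$ to any other point of the corridor. For an interval $C=(x,y)$ with $s=F(x)$ and $t=F(y)$, additivity in the region gives

$$h_C(\rho)=G(s,t,m),\qquad G(s,t,m)=\eta(t-s)+v_j(t,m)-v_j(s,m). \tag{10}$$

Positivity forces $G$ to be concave on $\{0\le s\le t\le m_j\}$. Indeed, any two points of this set are realized by two densities whose restrictions to $C$ are multiples of one fixed function. Use these densities as the posteriors of a binary response, with arbitrary probabilities. The first term of (7) then vanishes, and $\mu_R(C)\ge0$ is exactly the concavity inequality for $G$.

In particular, $v_j(t,m)=G(0,t,m)-\eta(t)$ is a difference of two continuous concave functions of $t\in[0,m_j]$. It is therefore absolutely continuous in $t$, with a finite right derivative at every interior point. We call this derivative $\ln w_j$, which defines a positive function $w_j$ on $\mathcal D_j$. For $c>0$ and $(s,m)\in\mathcal D_j$,

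$$\lim_{\delta\downarrow0}\Big[\frac{G(s,s+\delta c,m)}{\delta}+c\ln\delta\Big]=c\,\ln\frac{w_j(s,m)}{c}. \tag{11}$$

For each $\delta$ the bracket is concave in $(c,s,m)$ wherever it is defined, and for small $\delta$ it is defined along any given segment. The limit is therefore concave too.

Take two points $z^0,z^1\in\mathcal D_j$, and choose $c^0=w_j(z^0)$ and $c^1=w_j(z^1)$. The right side of (11) vanishes at $(c^0,z^0)$ and at $(c^1,z^1)$, so it is non-negative between them. This means that

$$w_j\big((1-\lambda)z^0+\lambda z^1\big)\ge(1-\lambda)\,w_j(z^0)+\lambda\, w_j(z^1),\qquad 0\le\lambda\le1 .$$

Thus $w_j$ is concave.

The function $F$ carries the measure $\rho\,dx$ on corridor $j$ to Lebesgue measure on $(0,m_j)$. Hence

$$u_{A_x}(\rho)=\int_0^{F(x)}\ln w_j(s,m)\,ds=\int_{A_x}\rho(y)\ln w_j(z(y))\,dy .$$

Substituting in (8), we find that for almost every $x$ in corridor $j$

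$$\mathcal I(x)=I_1(x)+\sum_rP(r|x)\ln\frac{w_j(z(x))}{w_j(z_r(x))}, \tag{12}$$

where terms with $P(r|x)=0$ are omitted.

The value of $u$ on the whole of corridor $j$ is $v_j(m_j,m)$, as one sees by choosing a density with no mass beyond some point of that corridor. Since $u$ is additive and $u_M=0$,

$$\sum_{j=1}^n\int_0^{m_j}\ln w_j(s,m)\,ds=0\qquad\text{for every }m. \tag{13}$$

Conversely, let $w_j:\mathcal D_j\to(0,\infty)$ be any concave functions obeying (13). We check that (12) satisfies (i)–(iv) on all experiments. A positive concave function on a bounded interval is bounded above, and is bounded below by a multiple of the distance to the ends. Its logarithm is therefore integrable, and even square integrable.

For completeness, note that the second term of (12), multiplied by $\rho$, equals

$$\rho\ln w_j(z)-\sum_rP(r)\rho_r\ln w_j(z_r).$$

Each of these terms integrates to zero over the maze, by (13) applied to $\rho$ or to $\rho_r$.

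For positivity, set $w_j=0$ at $s=0$ and at $s=m_j$, which preserves concavity. Equation (12) can be written as

$$\mathcal I(x)=\sum_rP(r|x)\ln\frac{P(r|x)}{Q_x(r)},\qquad Q_x(r)=P(r)\,\frac{w_j(z_r(x))}{w_j(z(x))}. \tag{14}$$

Since $z=\sum_rP(r)z_r$, Jensen's inequality gives $\sum_rQ_x(r)\le1$. Therefore $\mathcal I(x)\ge0$.

For additivity, put $\Psi[\rho]=\rho\ln\big(\rho/w_j(z)\big)$. Then $\rho\,\mathcal I=\sum_rP(r)\Psi[\rho_r]-\Psi[\rho]$, and the terms in (4) telescope. Invariance holds because a deformation preserves each corridor and the order of its points.

Finally, different families give different rules. Evaluate (12) for the response that indicates whether $X\in A_x$. One posterior has no mass in $A_x$. The other lies entirely in $A_x$, and its $\ln w_j$ term integrates to zero by (13). We recover $u_{A_x}(\rho)=\int_0^{F(x)}\ln w_j(s,m)\,ds$, which determines $w_j$.

> **Theorem 2.** On a maze, equation (12) is a one-to-one correspondence between the rules satisfying (i)–(iv) and the families of concave functions $w_j:\mathcal D_j\to(0,\infty)$ satisfying (13).

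On a track, $F$ and $F_r$ are the prior and posterior distribution functions. Condition (13) only fixes a constant factor, which cancels in (12). The rules are therefore given by

$$\mathcal I_w(x)=\sum_rP(r|x)\,\ln\frac{\rho_r(x)/w(F_r(x))}{\rho(x)/w(F(x))}, \tag{15}$$

with $w$ any positive concave function on $(0,1)$, taken up to a factor. If $w(s)=w(1-s)$, the map is also unaffected by reversing the track.

Equation (15) has a simple reading. The positive concave functions are exactly those of the form $w=N'\circ N^{-1}$, where $N$ is the distribution function of a law with log-concave density (Bobkov, 1996). Let $T=N^{-1}\circ F$ and $T_r=N^{-1}\circ F_r$ be the increasing maps that carry the prior and the posteriors to this law. Then

$$\mathcal I_w(x)=\sum_rP(r|x)\ln\frac{T_r'(x)}{T'(x)} .$$

The rules on a track thus correspond to the log-concave laws, up to shift and positive scale.

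The uniform law, $w=1$, gives $I_1$. The exponential law, $w=1-s$, gives $D\big(P(\cdot|x)\,\|\,P(\cdot|X>x)\big)$. This case is a hazard-rate representation of the information, of the kind given for Fisher information by Efron and Johnstone (1990).

Every maze has infinitely many rules as well. Normalize $w$ so that $\int_0^1\ln w=0$, and put $w_j(s,m)=w(m_1+\dots+m_{j-1}+s)$. This family is concave and satisfies (13). So does its geometric mean over all orderings of the corridors. The resulting rule treats the arms of a radial maze alike, and reduces to (15) when only one arm is visited.

## 3 Analysis of the maps on a track

So far the response has had finitely many values. Formula (15) extends to any real vector response with $I(X;R)<\infty$, in the form

$$\mathcal I_w(x)=I_1(x)+\ln w(F(x))-E\big[\ln w(F_R(x))\,\big|\,X=x\big]. \tag{16}$$

Indeed, (16) is the limit in $L^1(\rho)$ of the maps of nested finite quantizations $R_l$ that generate $R$. The surprises of the $R_l$ lie below $I_1$, by the data processing inequality, and their averages tend to $I(X;R)$. This gives convergence of the first term.

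For the last term, martingale convergence at rational points and the continuity of $F_R$ give $F_{R_l}(X)\to F_R(X)$ almost surely. All these variables are uniform on $(0,1)$, so $\ln w(F_{R_l}(X))$ also converges in $L^1$.

### 3.1 The role of the local information

How much can two rules disagree? Let $A$ be an initial segment of the track, and write $h_A(\rho)=g(\rho[A])$. By (10) and (13), $g(s)=G(0,s)$ and $H(s)-g(s)=G(s,1)$, where we have dropped the argument $m$. Both functions are concave. Moreover,

$$I^\ell(A)=H(\rho[A])-\sum_rP(r)H(\rho_r[A]).$$

Equation (7) therefore gives

$$0\ \le\ \mu_R(A)-\rho[A]\,I(X;R\,|\,X\in A)\ \le\ I^\ell(A). \tag{17}$$

The rule $w=s$ has $g=0$ and attains the lower bound. The rule $w=1-s$ has $g=H$ and attains the upper one. Mixtures of the two attain all values in between.

For every experiment, the local information of Bezzi *et al.* is thus exactly the width of the range of values that an admissible rule can attribute to $A$. In particular, the disagreement never exceeds one bit.

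### 3.2 Locality

Laquitaine *et al.* (2025) call a map on an unbounded domain *local* if it has the following property: whenever two joint densities agree outside a bounded set, the difference between their maps tends to zero as $|x|\to\infty$.

Let the track be the real line, and take two such experiments with finitely many responses. Mark the second with a tilde, and put $\lambda_r=P(r)/\tilde P(r)$. To the left of the bounded set, they have the same $P(r|x)$, the same $F(x)$ and the same $P(r)F_r(x)$. By (14),

$$\mathcal I_w(x)-\tilde{\mathcal I}_w(x)=\sum_rP(r|x)\,\ln\frac{w(\lambda_rF_r(x))}{\lambda_r\,w(F_r(x))}. \tag{18}$$

The same holds on the right, with $1-F_r$ in place of $F_r$ and $w(1-\cdot)$ in place of $w$. Since $F_r(x)\to0$ on the left and $1-F_r(x)\to0$ on the right, the rule is local provided that

$$\lim_{s\downarrow0}\frac{w(\lambda s)}{w(s)}=\lim_{s\downarrow0}\frac{w(1-\lambda s)}{w(1-s)}=\lambda\qquad\text{for all }\lambda>0. \tag{19}$$

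This condition is also necessary. Given $\lambda$, choose two regular experiments with responses $0$ and $1$, such that $\lambda_1=\lambda$ and $P(1|x)\to1$ as $x\to-\infty$. They exist because nearly all the probability can be placed in the bounded set and distributed there at will.

Concavity gives $\theta\le w(\theta s)/w(s)\le2$ for $\theta<1$ and $s\le1/2$, so the logarithms in (18) stay bounded. The term $r=0$ therefore tends to zero. Meanwhile $F_1(x)$ decreases continuously to zero, so locality forces the first limit in (19). The second follows by symmetry.

In $\mathbb R^d$ with $d\ge2$, the only rule is $I_1$. There $I_1-\tilde I_1=-\sum_rP(r|x)\ln\lambda_r$ outside the bounded set, and for an analogous pair of experiments this tends to $-\ln\lambda$.

> **Theorem 3.** For responses with finitely many values, a rule on the real line is local if and only if $w$ satisfies (19). In $\mathbb R^d$ with $d\ge2$, no rule satisfying (i)–(iv) is local.

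The logistic law, $w=s(1-s)$, and the Laplace law, $w=\min(s,1-s)$, both satisfy (19). On the line, then, there are infinitely many maps that satisfy the four axioms of Laquitaine *et al.* and are also invariant under every smooth change of coordinates. On a half-line $(0,\infty)$ the restriction to finitely many responses can be removed, since the map with $w=1-s$ depends only on the joint law at and beyond $x$.

If invariance is given up, local maps obeying (i)–(iii) exist in every dimension. It suffices to use (15) with $w=1-s$, and with $F$ and $F_r$ the distribution functions of the distance to a chosen centre. The verification of (i)–(iii) is unchanged. This also shows that (iv) cannot be dropped from Theorem 1. Nor can (iii), as the constant map $\mathcal I(x)=I(X;R)$ shows.

### 3.3 Model cells

Consider first a cell with bounded firing rate $f(x)$ and mean rate $\bar f>0$. In a short window $\tau$ it fires one spike with probability $\tau f(x)$, and is otherwise silent. Let $S(x)$ be the fraction of the spikes emitted at positions before $x$. Then

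$$F_1=S,\qquad F_0=F+\tau\bar f\,(F-S)+O(\tau^2).$$

For differentiable $w$, equation (12) becomes

$$\mathcal I_w=\tau\Big\{f\ln\frac{f}{\bar f}+\bar f-f\Big\}+\tau\Big\{f\ln\frac{w(F)}{w(S)}+\bar f\,(S-F)\frac{w'(F)}{w(F)}\Big\}+o(\tau). \tag{20}$$

The first bracket is the short time map of Bezzi *et al.* The second requires no further measurements, since $F$ and $S$ are cumulative sums of the occupancy and of the spike counts.

We can now return to the example of the Introduction. Let $w$ be strictly concave and the experiment regular. By (14), $\mathcal I_w(x)=0$ requires equality in Jensen's inequality, that is, $F_r(x)=F(x)$ for all $r$. If the firing probability is strictly increasing, then $F_1(x)<F(x)$ everywhere, so $\mathcal I_w$ has no zeros. On a track, the zero of $I_1$ is therefore a feature of that particular rule. In an arena, by Theorem 1, every admissible map vanishes wherever $P(r|x)=P(r)$ for all $r$.

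As a second model, let $X$ be standard normal and let $R$ be $X$ plus independent Gaussian noise of positive variance. This response is equally sensitive at all positions, and the map of Laquitaine *et al.* is flat for it. We ask which of the rules (15) share this behaviour.

Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and let $\kappa\in(0,1)$ be the posterior standard deviation. The standardized error $Y=(X-E[X|R])/\kappa$ is standard normal, and $(X,Y)$ is jointly Gaussian with correlation $\kappa$. We have

$$F_R(X)=\Phi(Y),\qquad \rho_R(X)=\phi(Y)/\kappa,\qquad I(X;R)=-\ln\kappa .$$

With $\psi=\ln(w\circ\Phi/\phi)$, which is square integrable under the normal law, equation (16) becomes

$$\mathcal I_w(x)=I(X;R)+\psi(x)-E[\psi(Y)\,|\,X=x]. \tag{21}$$

The map is flat if $\psi$ is constant. Conversely, a flat map equals $I(X;R)$ by completeness, so that $\psi(X)=E[\psi(Y)|X]$. It follows that

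$$E\big[(\psi(Y)-\psi(X))^2\big]=E[\psi(Y)^2]-E[\psi(X)^2]=0 .$$

Since $(X,Y)$ has a strictly positive density, $\psi$ is constant. Hence $w$ is proportional to $\phi\circ\Phi^{-1}$.

This function is concave, since its derivative is $-\Phi^{-1}$. It is symmetric about $1/2$ and is asymptotic to $s\sqrt{2\ln(1/s)}$ as $s\to0$, so it satisfies (19).

> **Theorem 4.** At any fixed noise level, exactly one rule on the line gives a flat map for the Gaussian channel. It is (15) with $w=\phi\circ\Phi^{-1}$. This rule is flat at every noise level, is invariant under all smooth changes of coordinates, and is local for responses with finitely many values.

## 4 Conclusions

Bezzi *et al.* (2002) constructed one spatial density of information. We have determined all the densities that are complete, positive, additive and independent of coordinates. In an arena or on a ring theirs is the only one, even among rules with arbitrary dependence on the tuning curve and the occupancy. This is close in spirit to the theorem of Bauer *et al.* (2016), according to which invariance under diffeomorphisms singles out the Fisher–Rao metric on closed manifolds of dimension at least two. That result concerns a global quantity, whereas here the total is given and its distribution over space is the unknown.

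On tracks and mazes, uniqueness fails, and the freedom is described exactly by concave functions. Two questions raised by the work of Laquitaine *et al.* (2025) can then be answered. Their four axioms do not determine a unique map. Locality is compatible with invariance under smooth changes of coordinates in one dimension, and, under the chain rule (4), incompatible with it in higher dimensions.

The scope of these statements should be kept in mind. The classification uses the chain rule in the form (4), which is stronger than the additivity axiom of Laquitaine *et al.* Locality on the whole line has been established for responses with finitely many values. Whether a physical maze is treated as an arena or as a set of corridors depends on whether position is recorded in two coordinates or along the arms. Finally, our results concern exact probability distributions, and we have not studied the sampling errors of the new maps.

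When position is measured along a track, the Gaussian rule of Theorem 4 is a natural choice. It has no free parameter, and by (20) its short time form can be computed from the same rate and occupancy maps as the local information.
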